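# Order of the Phase Transition in Backreacted Holographic Superconductors

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Overview

A charged black brane in AdS can grow charged scalar hair below a critical temperature $T_c$ [1]. The dual field theory then becomes a superconductor [2]. Roychowdhury's thesis [3] studied this transition with Born–Infeld (BI) electrodynamics and found it to be of second order, with exponent 1/2. That calculation uses the probe limit, the leading order in the BI coupling $b$, and a Sturm–Liouville trial function [4].

Later studies reached the same conclusion with perturbative backreaction [5, 6] and, numerically, with full backreaction [7, 8]. For Maxwell theory, Emparan and Tanabe found $T_c$ in a large number of dimensions, but their linearisation leaves the exponent undetermined [9]. Zheng constructed bifurcating hairy solutions rigorously in four dimensions [10]. Liu and Lyu recently evaluated numerically, for one value of the scalar charge, the solvability condition that fixes the direction of the hairy branch [11].

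The first order transitions and tricritical points known to us need further ingredients, such as Stückelberg couplings [11, 12] or a vector order parameter [13, 14]. This leaves a basic question.

*Is the transition of the plain s-wave model always of second order once gravity responds to the matter?*

We show that it is not, and we find the quantity that separates the two behaviours. We work at fixed charge density $\rho$, with full backreaction and to all orders in $b$. The boundary dimension is $d\ge3$ and the condensing operator has dimension $\Delta>d/2$. Let $\mu$ and $s$ be the chemical potential and entropy density, and set
$$x=\frac{\mu\rho}{Ts}\bigg|_{T=T_c}.$$
Our results are the following.

- **(A)** Whenever the normal phase has a nodeless zero mode, a unique smooth hairy branch starts from it. Its quartic Landau coefficient $\beta$ is given exactly by (4.3). Near the onset, the hairy brane has lower energy than the normal brane of equal entropy and charge.
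- **(B)** If $x\le1$, then $\beta>0$ and the transition is of *second order*, with exponent 1/2. This holds for every scalar mass and charge, in AdS$_4$ for every $b$, and in Maxwell theory for every $d$.
- **(C)** For every $d\ge3$, every $\Delta\ge5d/3$ and every sufficiently large scalar charge, there are BI couplings for which $\beta<0$ and the transition is of *first order*. This includes AdS$_4$ with $\Delta\ge5$, at arbitrarily weak gravitational coupling.
- **(D)** The constant in (B) is optimal. In Maxwell theory at large $d$ there are first order transitions with $x$ arbitrarily close to 1.

"Second order" describes the branch that starts at $T_c$. It extends to lower temperatures and has lower free energy than the normal phase. "First order" means that the normal phase is already thermodynamically disfavoured above $T_c$, where it has no zero mode.

### 1.2 Outline

Section 2 sets up the model and section 3 studies the zero mode. Sections 4 and 5 derive (A) and (B), and section 6 derives (C) and (D). Section 7 summarises the findings and their limits. The existence of the branch is proved in the Appendix.

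## 2 Holographic superconductors in Einstein–Born–Infeld gravity

Set $n=d-1$, and take $16\pi G_N$ and the AdS radius to be 1. The Lagrangian is
$$\mathcal L=R+nd+\frac1b\Big(1-\sqrt{1+\tfrac b2F_{\mu\nu}F^{\mu\nu}}\Big)-|\nabla_\mu\psi-iqA_\mu\psi|^2-m^2|\psi|^2 ,$$
with $q>0$ and $m^2=\Delta(\Delta-d)$. The electric energy density and field, as functions of the displacement $D$, are
$$H(D)=\frac{\sqrt{1+bD^2}-1}{b},\qquad E=H'(D).$$
Maxwell theory is the case $b=0$, $H=D^2/2$.

We take $A_t=\phi(r)$, a real $\psi(r)$, and
$$ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\vec x^{\,2}.$$
With $G=r^{n-1}N$ and $Q=r^nD$, the field equations are
$$\frac{\sigma'}{\sigma}=\frac rn\Big(\psi'^2+\frac{q^2\phi^2\psi^2}{\sigma^2N^2}\Big),\qquad (\sigma G)'=\sigma r^n\Big(d-\frac{m^2\psi^2+H}{n}\Big),\tag{2.1}$$
$$\phi'=\sigma E,\qquad Q'=\frac{2q^2r^n\phi\psi^2}{\sigma N},\tag{2.2}$$
$$(\sigma rG\psi')'=r^n\Big(\sigma m^2-\frac{q^2\phi^2}{\sigma N}\Big)\psi .\tag{2.3}$$
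At the horizon $r_+$ the fields are regular and $G=\phi=0$. At infinity $\sigma\to1$, $\phi\to\mu$, $Q\to\rho$ and $\psi\sim r^{-\Delta}$.

The temperature, entropy and energy densities are
$$T=\frac{\sigma N'(r_+)}{4\pi},\qquad s=4\pi r_+^n,\qquad M=n\lim_{r\to\infty}(r^d-G).$$
Along a family of solutions, (2.1)–(2.3) make $n\sigma\,\delta G+2\sigma rG\psi'\delta\psi+\phi\,\delta Q$ independent of $r$. Evaluating it at both ends gives the first law $dM=T\,ds+\mu\,d\rho$, as in [15].

Under the scaling symmetry, $T$ has weight 1, $s$ and $\rho$ have weight $n$, and $M$ has weight $d$. We use it to set $r_+=1$.

In the normal phase $\psi=0$, $\sigma=1$ and $Q=\rho$. Write $g=r^d-1$ and $E_1=E|_{r=1}$. Then
$$G=g-\frac1n\int_1^r r^nH\,dr,\qquad \phi=\int_1^rE\,dr,\qquad C\equiv G'(1)=d-\frac{H(\rho)}n=Ts .$$
We assume $C>0$. The potential $\phi$ is concave, so $\phi/g$ is decreasing. We also need
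$$\chi=\frac{\partial\phi}{\partial\rho}=\int_1^rH''r^{-n}dr,\qquad \lambda=\frac{n\rho^2}{C+\rho E_1}.$$
Differentiation verifies
$$rG'-dG=C+\rho\phi,\qquad n\rho\chi=\phi+E_1-rE .\tag{2.4}$$
The first relation is the conserved scaling charge [16]. With $\chi_\infty=\chi(\infty)$, the two relations give
$$G\ge\frac Cd\,g,\qquad 1-\lambda\chi_\infty=\frac{Ts-\mu\rho}{C+\rho E_1}.\tag{2.5}$$
Finally, the scale invariant temperature obeys
$$\frac{d}{d\rho}\ln\frac{T}{\rho^{1/n}}=-\frac{\rho}{\lambda C}.\tag{2.6}$$

## 3 Critical temperature and the zero mode

### 3.1 The onset of condensation

Suppose that (2.3) has a positive normalisable solution $\psi$ on a normal background. From now on $\psi$ denotes this zero mode, and $G,N,\phi,\rho$ refer to that background. Define
$$A=rG\psi'^2,\qquad B=\frac{q^2r^n\phi^2\psi^2}{N},\qquad V=m^2r^n\psi^2,\qquad d\alpha=\frac{A+B}{nG}\,dr,$$
$$U=-rG\psi\psi',\qquad P=\int_r^\infty\frac{2B}{\phi}\,dr,\qquad Y=\phi P+U,$$
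$$w=\int_r^\infty d\alpha,\qquad Z=\int_r^\infty(P\,d\chi+\phi\,d\alpha),\qquad J=Z(1)>0 .$$
Here $P$ is the scalar charge outside $r$, and $w$ is the redshift produced by the scalar. Integrals without limits run over the whole exterior.

The zero mode equation gives
$$U'=B-A-V,\qquad Y'=EP-A-B-V .\tag{3.1}$$
Both $U$ and $Y$ vanish at the horizon and at infinity.

The quadratic form of the linear problem is $\mathfrak q[\psi]=\int(A+V-B)\,dr$. Since $\partial_\rho G=-\phi/n$ and $\partial_\rho\phi=\chi$, it decreases strictly with $\rho$ on every nonzero function. On the zero mode,
$$\partial_\rho\mathfrak q=-J .\tag{3.2}$$
A positive zero mode is a ground state. By (2.6), there is therefore only one such temperature $T_c$, and $\mathfrak q$ is positive for $T>T_c$.

### 3.2 A virial identity

The zero mode equation also gives
$$\big[r(A+B-V)-dU\big]'=-(A+B)\frac{rG'-dG}{G}+\frac{2B}{\phi}(rE-\phi).$$
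Insert (2.4) and integrate from infinity:
$$r(A+B-V)-dU+(rE-\phi)P=n(Cw+\rho Z).\tag{3.3}$$
At the horizon this reads
$$E_1P(1)-m^2\psi(1)^2=nCw(1)+n\rho J .\tag{3.4}$$

The left side of (3.3) equals $r^{d+1}(U/r^d)'+2rA+(rE-\phi)P$. Integrate it against $r^{-d-1}dr$. On the right use $Z\le J$, together with
$$nC\int w\,r^{-d-1}dr=\frac{nC}{d}\int g\,r^{-d}d\alpha\le\int(A+B)r^{-d}dr,$$
which follows from (2.5). Dropping a positive multiple of $A$ leaves
$$n\rho J\ \ge\ d\int(rE-\phi)P\,r^{-d-1}dr-d\int B\,r^{-d}dr .\tag{3.5}$$

### 3.3 A positivity property

We claim that, for either sign of $m^2$,
$$U\ge-\frac{m^2\psi^2g}{d},\qquad\text{that is,}\qquad Vg+Ug'\ge0 .\tag{3.6}$$

Suppose first that $m^2\le0$. Then $-rG\psi'\ge-m^2\int_1^rr^n\psi\,dr\ge0$. Hence $\psi$ is nonincreasing, and (3.6) follows.

If $m^2>0$, only points with $\psi'(r)>0$ need checking. Let $r_0\ge1$ be the last zero of $rG\psi'$ before $r$. The mode increases on $[r_0,r]$, so
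$$rG\psi'\le m^2\int_{r_0}^rr^n\psi\,dr\le \frac{m^2\psi(r)g(r)}{d}.$$
This proves the claim.

Now (3.1), (3.6) and $\phi P'=-2B$ give $(Y/g)'\le(\phi/g)'P-(A+B)/g$. Integrating from infinity,
$$Y(r)\ \ge\ g(r)\int_r^\infty\Big[-\Big(\frac\phi g\Big)'P\,dr+\frac{nG}{g}\,d\alpha\Big]\ >0\qquad(r>1).\tag{3.7}$$

## 4 The order parameter and the Landau coefficient

Normalise $\psi(1)=1$, and let $\epsilon$ be the horizon value of the nonlinear scalar field. The Appendix shows that there is a unique nearby branch of solutions, smooth in $\epsilon^2$. Its scalar field is $\epsilon(\psi+O(\epsilon^2))$, and its total charge at $r_+=1$ is $\rho+\rho_2\epsilon^2+O(\epsilon^4)$.

Let $\delta$ denote the coefficient of $\epsilon^2$. Equations (2.1), (2.2) and (3.1) give
$$\delta\sigma=-w,\qquad \delta Q=\rho_2-P,\qquad \delta\phi'=-wE+(\rho_2-P)\chi',$$
$$\delta(\sigma G)=\frac{Y-\rho_2\phi}{n}-wG .$$
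Green's identity between (2.3) and the zero mode equation requires
$$\int\Big[\frac{A+B}{G}\,\delta(\sigma G)-wV+P'\delta\phi\Big]dr=0 .$$
Integrate the last term by parts. The terms containing $w$ add up to $\int wY'dr=\int Y\,d\alpha$. Therefore
$$\rho_2J=2\Gamma,\qquad \Gamma\equiv\frac12\int P^2d\chi+\int Y\,d\alpha .\tag{4.1}$$
By (3.7), $\Gamma>0$ for all couplings.

Next, $4\pi T=(\sigma G)'(1)$. From (2.1) and (3.4),
$$4\pi\,\delta T=\rho J-\frac{E_1\rho_2}{n}.$$
Rescale each solution back to the charge density $\rho$. Using (2.6), we obtain
$$\frac T{T_c}=1-\frac{2\rho\beta}{\lambda CJ}\,\epsilon^2+O(\epsilon^4),\qquad \frac s{s_c}=1-\frac{2\Gamma}{\rho J}\,\epsilon^2+O(\epsilon^4),\tag{4.2}$$
where
$$\boxed{\ \beta=\frac12\int P^2d\chi+\int Y\,d\alpha-\frac\lambda2\Big(\int P\,d\chi+\int\phi\,d\alpha\Big)^2\ }\tag{4.3}$$

Let $F=M-Ts$, and mark the normal phase with a subscript 0. Integrating the first law along both branches gives, up to $O(\epsilon^6)$,
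$$M-M_0(s)=-\Gamma\epsilon^4,\qquad F-F_0(T)=-\beta\epsilon^4,\tag{4.4}$$
$$M-T_cs-F_0(T_c)=\frac{2\beta\Gamma}{\lambda J^2}\,\epsilon^4 .\tag{4.5}$$
This completes (A). The entropy advantage expressed by the first relation in (4.4) was examined numerically for Maxwell theory in [17].

For $\beta\ne0$, the heat capacities at fixed charge satisfy
$$c_{\rm hairy}/c_0=\Gamma/\beta\tag{4.6}$$
at the onset. Two cases arise.

- If $\beta>0$, the branch lies below $T_c$ and lowers the free energy. The condensate is proportional to $\epsilon$, so $\langle\mathcal O\rangle\propto(1-T/T_c)^{1/2}$. The heat capacity jumps upwards by a finite amount. The transition is of second order.
- If $\beta<0$, the branch lies above $T_c$ and has negative heat capacity. The canonical free energy is at most the value of $M-Ts$ for any brane of the given charge. By (4.5), it is strictly below $F_0$ at $T_c$, and hence on an interval above $T_c$. The normal phase is abandoned while $\mathfrak q$ is still positive, so the transition is of first order.

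## 5 A criterion for a second order transition

Assume $x\le1$. By (2.5), $1-\lambda\chi>0$ at every finite radius. Assume also that $d=3$ or $b=0$.

We first show that
$$\omega=(1-\lambda\chi)\,\frac g\phi$$
is nondecreasing. Write $1-\lambda\chi=(1-\lambda\chi_\infty)+\lambda(\chi_\infty-\chi)$. The first term is a nonnegative constant, and $g/\phi$ increases. For the second term,
$$r^{n-1}(\chi_\infty-\chi)=\int_1^\infty H''\big(\rho/(rz)^n\big)z^{-n}dz$$
is nondecreasing, because $H''=(1+bD^2)^{-3/2}$.

It remains to check that $g/(r^{n-1}\phi)$ is nondecreasing. For $d=3$ it equals $(r+1+r^{-1})(r-1)/\phi$, and $\phi$ is concave. For $b=0$ it is proportional to $(r^d-1)/(r^{d-2}-1)$. Hence $\omega$ is nondecreasing, and $\omega\ge\omega(1)=d/E_1$.

We now bound the two parts of (3.7). For $R>r$, the inequality $\omega(R)\ge\omega(r)$ is equivalent to
$$\phi(r)-g(r)\frac{\phi(R)}{g(R)}\ \ge\ \lambda\phi(r)\,\frac{\chi(R)-\chi(r)}{1-\lambda\chi(r)} .$$
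Integrate this against the positive measure $-dP(R)$ on $R>r$. It shows that the first part of (3.7) is at least
$$\frac{\lambda\phi}{1-\lambda\chi}\int_r^\infty P\,d\chi .$$

For the second part, (2.5) and $\mu\rho\le C$ give
$$n\,\omega(r)\frac{G(R)}{g(R)}\ \ge\ \frac{nC}{E_1}\ \ge\ \frac{n\rho\mu}{E_1}\ >\ \lambda\phi(R).$$
Adding the two parts yields the pointwise inequality
$$Y>\frac{\lambda\phi Z}{1-\lambda\chi}\qquad(r>1).\tag{5.1}$$

Finally, we complete a square, as in Legendre's treatment of the second variation:
$$P^2d\chi+2Y\,d\alpha+d\Big(\frac{\lambda Z^2}{1-\lambda\chi}\Big)=\Big(P-\frac{\lambda Z}{1-\lambda\chi}\Big)^2d\chi+2\Big(Y-\frac{\lambda\phi Z}{1-\lambda\chi}\Big)d\alpha .$$
At infinity $Z=o(r^{1-n})$, while $1-\lambda\chi$ is at least a constant times $r^{1-n}$. The left side therefore integrates to $2\Gamma-\lambda J^2=2\beta$. The right side is positive by (5.1). This proves (B).

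In AdS$_4$ we have $\mu\le\rho$ and $C\ge3-\rho^2/4$ for every $b$. Thus (B) applies whenever the onset occurs at $\rho^2\le12/5$, which contains the probe regime and a finite range of backreaction.

As an example, take $b=0$ and $\Delta=2$. Since $G\le g$,
$$\mathfrak q[r^{-2}]\le1-q^2\rho^2\Big(\frac32-\frac{\ln3}2-\frac{\pi}{2\sqrt3}\Big),$$
so the onset has $q^2\rho^2<23$. The transition is therefore of second order for every $q^2\ge10$. The onset computed in [11] for $q=3$ has $x\approx0.66$ and is covered as well.

## 6 First order transitions

If $P$ were constant and $d\alpha$ negligible, (4.3) would give $2\beta=(1-\lambda\chi_\infty)\chi_\infty P^2$. By (2.5), this is negative for $x>1$. We therefore look for zero modes that hold their charge far from the horizon.

### 6.1 The eigenvalue problem

Set
$$\theta=\frac{H(\rho)}{nd}\le\frac12,\qquad \nu=\Delta-\frac d2,\qquad h=\frac G{r^d},\qquad y=\ln r,\qquad u=r^{d/2}\psi .$$
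Then $C=d(1-\theta)$, and the zero mode equation becomes
$$(hu_y)_y=\Big(\nu^2+W-\frac{q^2\phi^2}{N}\Big)u,\qquad W=\frac d2h_y-\frac{d^2}4(1-h).\tag{6.1}$$

By convexity of $H$, the function $r^nH/n$ is nonincreasing, and it equals $d\theta$ at the horizon. Hence
$$1+(r-1)\frac{r^nH}{n}\ \le\ r^d(1-h)\ \le\ 1+d\theta(r-1).$$
Also $W=\frac{d^2}4(1-h)-\frac{dH}{2n}$. It follows that
$$G\ge r^n(r-1),\qquad \frac{d^2}{4}(1-2\theta)r^{-d}\le W\le\frac{d^2}4(1-h).\tag{6.2}$$

Given the background and $\nu>0$, we choose the scalar charge to be
$$q^2=\min_u\frac{\int[hu_y^2+(\nu^2+W)u^2]\,dy}{\int(\phi^2/N)u^2\,dy}.\tag{6.3}$$
The numerator is coercive because $W\ge0$, and the weight in the denominator decays as $r^{-2}$. The minimum is therefore attained by a positive, regular, normalisable mode. For this $q$, the chosen background is the one at $T_c$.

### 6.2 Born–Infeld electrodynamics

Fix $d\ge3$, $\theta\in(0,\frac12]$ and $\nu\ge7d/6$, that is, $\Delta\ge5d/3$. Parametrise the backgrounds by a radius $\ell$:
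$$\sqrt b\,\rho=\ell^n,\qquad b=\frac{\sqrt{1+\ell^{2n}}-1}{nd\theta}.$$
In this subsection $o(1)$ refers to $\ell\to\infty$. In this limit $\ell^n/b$ and $\rho E_1$ both tend to $nd\theta$, so
$$n(C+\rho E_1)\le \frac{nd^2}{2}+o(1).\tag{6.4}$$

Write $f=\sqrt b\,\phi$, $\Omega=f^2/N$ and $k=q^2/b$. We have $f'=(1+(r/\ell)^{2n})^{-1/2}$ and $r(r-1)\le N\le r^2$. Therefore
$$\frac1r\le1-\Omega\le\frac2r+\Big(\frac r\ell\Big)^{2n}.\tag{6.5}$$
Equation (6.3) gives $k>\nu^2$. A sine in $y$ supported on $\ell^{1/3}\le r\le\ell^{2/3}$ gives $k\le\nu^2+o(1)$.

Normalise the mode so that $d\pi=u^2e^{-y}dy=r^{n-1}\psi^2dr$ is a probability measure. This does not affect the sign of $\beta$. Put
$$I_1=\int hu_y^2e^{-y}dy,\qquad I_2=k\int(1-\Omega)\,d\pi .$$
Multiply (6.1) by $ue^{-y}$ and integrate. The Cauchy–Schwarz inequality gives $I_1+I_2\le\sqrt{I_1}+o(1)$. Hence
$$I_1\le1+o(1),\qquad k\int\frac{d\pi}r\le I_2\le\frac14+o(1).\tag{6.6}$$

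The rescaled charge is
$$p\equiv \frac P{\sqrt b}=2k\int_r^\infty\frac{rf}{N}\,d\pi,\qquad\text{with}\quad \Omega\le\frac{rf}N\le1 .$$
By (6.5), it satisfies
$$2k-2rI_2\le p(r)\le2k.\tag{6.7}$$
We now estimate the three terms of (4.3).

**(I) The gravitational term.** First, $\phi P=fp\le2k(r-1)$. Next, (3.1) gives
$$U'\le(k\Omega-m^2)r^n\psi^2\le\Big(\frac{d^2}4+o(1)-\frac kr\Big)r^n\psi^2 .$$
Thus $U\le0$ for $r\le2$, and $U\le(d^2/4+o(1))\,r$ everywhere. Together these give
$$Y\le\big(2k+d^2/2+o(1)\big)(r-1).$$

We have $A\,dr=h(u_y-\frac d2u)^2dy$ and $B\,dr\le kr\,d\pi$. By (6.2), (6.6) and Minkowski's inequality,
$$n\int(r-1)\,d\alpha\le\int\frac{A+B}{r^2}\,dr\le\Big(1+\frac d{4\nu}\Big)^2+\frac14+o(1).$$
The constant on the right is less than $7/4$. For large $\ell$, therefore,
$$\int Y\,d\alpha\le\frac7{4n}\Big(2k+\frac{d^2}2\Big).\tag{6.8}$$

**(II) The negative term.** In (3.5), $(rE-\phi)P=(rf'-f)p$. The factor $rf'-f$ is bounded in modulus by $r$ and tends to 1 pointwise. Dominated convergence, (6.6) and (6.7) give
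$$n\rho J\ge2k-\frac d{2n}-\frac d4-o(1)\ge2k-\frac d2-o(1).\tag{6.9}$$
Since $\lambda J^2=(n\rho J)^2/[n(C+\rho E_1)]$, this quantity stays above a positive constant. So does $\lambda J/\sqrt b$.

**(III) The electric term.** We show that $\int P^2d\chi=o(\lambda J^2)$. This needs a bound on the tail of $\pi$.

The function $z=hu_y/u$ obeys
$$z_y\le W+k(1-\Omega)-z^2 .$$
By (6.2) and (6.5), we can choose $R_0\ge4$ and $\eta>0$, independent of $\ell$, so that $W+k(1-\Omega)\le1/32$ on $[R_0,\eta\ell]$. On this interval, $z_y\le-z^2/2$ whenever $z\ge1/4$. Hence $z\le1/4$ on $[R_1,\eta\ell]$, where $R_1=e^8R_0$.

Since $h\ge3/4$ there, $u_y/u\le1/3$. The density $u^2e^{-y}$ of $\pi$, multiplied by $e^{y/3}$, is thus nonincreasing. Comparing the masses of $[R_1,R]$ and $[R,\eta\ell]$ gives
$$\pi[R,\eta\ell]\le\frac1{(R/R_1)^{1/3}-1}.\tag{6.10}$$

Because $P$ decreases and $\int P\,d\chi\le J$, we have
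$$\int P^2d\chi\le P(1)^2\chi(R)+P(R)J,\qquad P(R)\le2k\sqrt b\,\pi[R,\eta\ell]+\frac J{\chi(\eta\ell)} .$$
Therefore
$$\frac{\int P^2d\chi}{\lambda J^2}\le\frac{4k^2b\,\chi(R)}{\lambda J^2}+\frac{2k\sqrt b}{\lambda J}\,\pi[R,\eta\ell]+\frac1{\lambda\chi(\eta\ell)} .$$

Here $H''=(1+(\ell/r)^{2n})^{-3/2}$. At fixed $R$ we have $\chi(R)=O(\ell^{-3n})$, whereas $b$ and $\lambda$ are of order $\ell^n$ and $\chi(\eta\ell)$ is of order $\ell^{1-n}$. The first and third terms thus vanish as $\ell\to\infty$. The second then vanishes as $R\to\infty$, by (6.10).

We can now combine the three estimates. Put $\kappa=\nu^2/d^2$. By (6.4), (6.8) and (6.9), $\beta<0$ for all large $\ell$ provided that
$$\Big(2\kappa-\frac16\Big)^2>\frac74\Big(2\kappa+\frac12\Big).$$
This holds for every $\kappa\ge4/3$, and our assumption gives $\kappa\ge49/36$. The charge $q=\sqrt{kb}$ is continuous in $\ell$ and tends to infinity, so it takes all sufficiently large values. This proves (C).

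To compare with [3], rescale $A_\mu$ and $\psi$ by $1/q$. The gravitational coupling becomes $1/q^2$, and the BI parameter becomes $b/q^2=1/k$. In our examples the gravitational coupling tends to zero, while the BI parameter tends to $(\Delta-d/2)^{-2}$ from below. For $d=3$ and $\Delta=5$ this value is $4/49$. The probe approximation therefore fails to be uniform in the BI parameter.

### 6.3 Maxwell electrodynamics in higher dimensions

Now take $b=0$. Fix $\nu>0$ and $\theta\in(\frac13,\frac12)$, and let $d\to\infty$. The letter $K$ denotes positive constants depending only on $\nu$ and $\theta$.

The background has $\rho^2=2nd\theta$, $\phi=\mu(1-r^{1-n})$ and $\chi_\infty=1/(n-1)$. Consequently
$$\mu\to\sqrt{2\theta},\qquad x\to\frac{2\theta}{1-\theta},\qquad d\,(1-\lambda\chi_\infty)\to\frac{1-3\theta}{2\theta}<0 .\tag{6.11}$$

We use the near-horizon variable $\tau=d\,y$, as in [9]. Then
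$$h\ge\tfrac12(1-e^{-\tau}),\qquad 1-h\le3e^{-\tau},\qquad \phi\le2\mu h .$$
A fixed trial function supported on $2\le r\le4$ in (6.3) gives $q\le K$. Hence $q^2\phi^2/N\le Kr^{-2}$, and (6.1) takes the form
$$(hu_\tau)_\tau=\mathcal Wu,\qquad |\mathcal W|\le e^{-\tau}+K/d^2 .$$

Normalise $u=1$ at the horizon. For all large $d$,
$$|u|+|u_\tau|\le Ke^{\tau/8}.\tag{6.12}$$
On $\tau\le1$ this follows from the Volterra equation for $u$, since $\tau/h$ is bounded. On $\tau\ge1$ we have $h>1/4$. The logarithmic derivative of $|u|+64|hu_\tau|$ is then at most $\frac1{16}+64|\mathcal W|$, which gives (6.12).

Let $\tilde P=P(1)-P$. Inserting (6.12) into the definitions gives
$$d\alpha\le Ke^{-3\tau/4}d\tau,\qquad |U|\le Kd\,e^{\tau/4},\qquad 0\le\tilde P\le\frac Kd\,e^{\tau/4},\qquad d\chi\le\frac1de^{-3\tau/4}d\tau .\tag{6.13}$$

The total charge $P(1)$ is much larger than $\tilde P$. To see this, integrate (6.1) over $y$. By (6.12), $u\ge1/2$ on a fixed interval of $\tau$ next to the horizon. So (6.2) gives
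$$\int\frac{q^2\phi^2}{N}\,u\,dy=\int(\nu^2+W)u\,dy\ge\frac dK .$$
Since $\int q^2\phi^2N^{-1}dy\le K$, the Cauchy–Schwarz inequality yields $\int B\,dr\ge d^2/K$. Therefore
$$P(1)\ge\frac2\mu\int B\,dr\ge\frac{d^2}K .\tag{6.14}$$

Set $j=\int\phi\,d\alpha-\int\tilde P\,d\chi$, which is $O(1)$ by (6.13). Then
$$J=P(1)\chi_\infty+j,\qquad 2\Gamma=P(1)^2\chi_\infty+2P(1)j+O(d).$$
As $\lambda\le n$, it follows that
$$2\beta=(1-\lambda\chi_\infty)\big[P(1)^2\chi_\infty+2P(1)j\big]+O(d).$$
By (6.11) and (6.14), the first term is at most $-d^2/K$ for large $d$. Hence $\beta<0$.

The limit of $x$ in (6.11) takes every value in $(1,2)$ as $\theta$ varies. This proves (D).

## 7 Summary and Outlook

We have reduced the order of the backreacted s-wave transition to the sign of the single quantity (4.3), and have shown that both signs occur.

- The condition $\mu\rho\le Ts$ at the onset guarantees a second order transition in AdS$_4$ for all $b$, and in Maxwell theory for all $d$. In AdS$_4$ this extends the conclusion of [3] to finite backreaction and arbitrary BI coupling, for every $\Delta>3/2$. No larger constant works in all dimensions.
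- First order transitions need no scalar self-interaction. They occur in the BI model in AdS$_4$, and in the original Maxwell model in sufficiently high dimensions.
- Both families contain a tricritical point, where $\beta=0$. Indeed, lowering $\theta$ at fixed $\ell$ (for $d=3$), or at fixed $d$ (for $b=0$), leads continuously to $x\le1$, so $\beta$ changes sign. At such a point $T-T_c=O(\epsilon^4)$, and the exponent 1/2 fails. By (4.6), the heat capacity of the hairy phase at the onset diverges as this point is approached.

Several questions remain open.

- Result (B) concerns the branch that starts at $T_c$. We have not excluded a distant branch of lower free energy.
- We have not determined the sign of $\beta$ in AdS$_4$ Maxwell theory when $x>1$, nor the smallest dimension in which (D) occurs.
- The bound $\Delta\ge5d/3$ in (C) is sufficient, and we do not claim that it is optimal.
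- The alternative quantisation and the Gauss–Bonnet backgrounds considered in [3] are not treated here.

## Appendix: Existence of the hairy branch

Let $X$ be the Banach space of continuous functions on $[1,\infty)$ that are $C^1$ on each side of $r=2$, with norm $\sup r^\Delta(|\Psi|+r|\Psi'|)$. Write the scalar field as $\epsilon\Psi$ with $\Psi\in X$, and call the total charge $\tilde\rho$.

Integrate the equations for $\sigma$ and $Q$ from infinity, and those for $\sigma G$ and $\phi$ from the horizon. Then (2.1) and (2.2) become a fixed point problem for the bounded continuous functions $\sigma$, $Q$, $G/g$ and $\phi/(1-r^{-1})$. The problem depends smoothly on $(\epsilon^2,\Psi,\tilde\rho)$, since $G/g$ is bounded below by (2.5) and $2\Delta>d$.

At $\epsilon=0$ this problem is triangular. It fixes $\sigma=1$ and $Q=\tilde\rho$, and these determine $G$ and $\phi$. Its linearisation is therefore invertible, and the implicit function theorem gives a unique nearby solution, smooth in $(\epsilon^2,\Psi,\tilde\rho)$. The integral formulas show that $\sigma-1$ and $G/r^d-1$ are $O(r^{-d})$, with smooth dependence in the corresponding weighted norm.

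With these coefficients, regard (2.3) as a linear equation. It has a regular solution equal to 1 at the horizon, and a solution asymptotic to $r^{-\Delta}$. Each solves a Volterra equation with integrable kernel, so both depend smoothly on the data.

Join the two solutions continuously at $r=2$ by rescaling the second. This is possible because the zero mode is positive. Call the resulting function $\mathcal T\in X$, and let $\mathcal J$ be the jump of $\sigma rG\,\mathcal T'$ at $r=2$. The full field equations are equivalent to
$$\Psi=\mathcal T(\epsilon^2,\Psi,\tilde\rho),\qquad \mathcal J(\epsilon^2,\Psi,\tilde\rho)=0 .$$

At $\epsilon=0$, neither $\mathcal T$ nor $\mathcal J$ depends on $\Psi$, and integration by parts gives $\mathfrak q[\mathcal T]=-\mathcal T(2)\mathcal J$. Differentiating this at the zero mode and using (3.2),
$$\psi(2)\,\partial_{\tilde\rho}\mathcal J=J\neq0 .$$
The linearisation in $(\Psi,\tilde\rho)$ is thus triangular and invertible. A second application of the implicit function theorem gives the unique local branch. It is smooth in $\epsilon^2$ and depends continuously on $q$ and $b$.
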